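\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Cech}{\check{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[De Rham homology and cohomology: a short proof]{A short proof of Switala's theorems on the de Rham homology and cohomology of a complete local ring}
\author{Claude}
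\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14F40}
\keywords{Local cohomology, algebraic de Rham cohomology, Matlis duality, $\D$-modules}

\begin{abstract}
Switala proved that the Hodge-de Rham spectral sequences for the de Rham homology and cohomology of a complete local ring of equicharacteristic zero are, from $E_2$ on, finite-dimensional and independent of the embedding used to define them. We give a short proof of this theorem and of the duality theorem for holonomic $\D$-modules on which it rests. The main point is that the duality theorem, once the $k$-linear dual is moved to the other side, holds for every finitely generated $\D$-module and can be checked on $\D$ itself. The argument also shows that the two spectral sequences are dual to each other, as Switala conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

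In \cite[Ch.~III]{derham}, Hartshorne attaches de Rham homology and cohomology spaces to a complete local ring of equicharacteristic zero. Each is computed from an embedding in a regular scheme, and each is the abutment of a spectral sequence. Switala \cite{switala} discovered that the spectral sequences themselves, from $E_2$ on, are finite-dimensional and do not depend on the embedding. This paper gives a short proof of all four main theorems of \cite{switala}.

To state them, fix a field $k$ of characteristic zero, and write $\vee$ for $k$-linear dual. Let $A$ be a complete Noetherian local ring with coefficient field $k$, and let $P$ be the closed point of $Y=\Spec(A)$. A \emph{presentation} of $A$ is a $k$-algebra surjection $R\to A$ from a complete regular local $k$-algebra. Thus $R=k[[x_1,\dots,x_n]]$ for some $n$, and $A=R/I$. Let $\Omega_X^\bullet$ be the continuous de Rham complex of $X=\Spec(R)$, and let $\widehat X$ and $\widehat\Omega_X^\bullet$ be the formal completions along $Y$. The \emph{homology} and \emph{cohomology spectral sequences} of the presentation are
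\begin{align*}
E_1^{p,q}=H^q_Y(X,\Omega^p_X)&\ \Longrightarrow\ \mathbf H^{p+q}_Y(X,\Omega_X^\bullet)=H^{dR}_{2n-p-q}(Y),\\
\tilde E_1^{p,q}=H^q_P(\widehat X,\widehat\Omega^p_X)&\ \Longrightarrow\ \mathbf H^{p+q}_P(\widehat X,\widehat\Omega_X^\bullet)=H^{p+q}_{P,dR}(Y).
\end{align*}
We write $F$ for the filtrations on the abutments. An isomorphism of spectral sequences is always understood to include an isomorphism of filtered abutments. The first three theorems below are Switala's.

\begin{bigthm}\label{thmA}
Let $R\to A$ and $R'\to A$ be presentations, with $\dim R=n$ and $\dim R'=n'$.
\begin{enumerate}[(a)]
\item From $E_2$ on, their homology spectral sequences are isomorphic, by an isomorphism of bidegree $(n'-n,n'-n)$.
\item Every $E_2^{p,q}$ is finite-dimensional over $k$.
\end{enumerate}
\end{bigthm}

\begin{bigthm}\label{thmB}
Let $R\to A$ and $R'\to A$ be presentations.
\begin{enumerate}[(a)]
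\item From $E_2$ on, their cohomology spectral sequences are isomorphic.
\item Every $\tilde E_2^{p,q}$ is finite-dimensional over $k$.
\end{enumerate}
\end{bigthm}

Let $\D$ be the ring of $k$-linear differential operators on $R$, let $E$ be the injective hull of $k$ over $R$, and let $D(M)=\Hom_R(M,E)$ be the Matlis dual of $M$.

\begin{bigthm}\label{thmC}
The Matlis dual of a left $\D$-module $M$ is naturally a left $\D$-module. If $M$ is holonomic, then $H^i_{dR}(M)^\vee\simeq H^{n-i}_{dR}(D(M))$ for all $i$.
\end{bigthm}

Switala's fourth theorem is the duality between the objects of the two $E_2$-terms. Our proof yields the following stronger statement, which contains \cite[Conj.~8.3]{switala}. We know of no earlier proof of that conjecture.

\begin{bigthm}\label{thmD}
From $E_2$ on, the homology spectral sequence is the $k$-dual of the cohomology spectral sequence. That is, there are isomorphisms
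\[
E_r^{p,q}\simeq(\tilde E_r^{n-p,n-q})^\vee\quad(r\ge2),\qquad H_i^{dR}(Y)\simeq H^i_{P,dR}(Y)^\vee,
\]
compatible with the passage from each term to the next and to the abutment, which carry $d_r$ to the transpose of $\tilde d_r$ and $F^pH_i^{dR}(Y)$ to the annihilator of $F^{n-p+1}H^i_{P,dR}(Y)$.
\end{bigthm}

The proof rests on three observations.

First, Theorem \ref{thmC} should be proved in the form $H^i_{dR}(M)\simeq H^{n-i}_{dR}(D(M))^\vee$. In this form it holds for all finitely generated $M$, and a projective resolution reduces it to $M=\D$, where it says that $R=E^\vee$. This replaces the longest argument of \cite{switala}, which dualizes $\Sigma$-continuous maps and verifies a Mittag-Leffler condition one variable at a time, using van den Essen's analysis of the kernel and cokernel of a partial derivative.

Second, the two spectral sequences can be compared through two flat resolutions of $E$. Both resolutions consist of $\D$-modules, so the comparison is automatically $\D$-linear. In \cite[\S6]{switala}, the corresponding compatibility is proved by explicit computation and two inductions.

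Third, Theorem \ref{thmB}(a) follows from the homotopy in the Poincar\'e lemma, because a homotopy survives any additive functor. No inverse limits of spectral sequences are needed, and Theorem \ref{thmA}(a) then follows by duality.

We use no result of \cite{switala}. The facts about $\D$ that we quote are listed in Theorem \ref{inputs}. They do not include van den Essen's theorem \cite{essen} that holonomic modules have finite-dimensional de Rham cohomology, which is an input in \cite{switala} and a consequence here. Switala also develops Matlis duality for differential operators on singular rings. That theory is not part of the four theorems, and we do not treat it.

\begin{remark}[Earlier work]
Hartshorne and Polini \cite[\S5]{hartpol} prove $\dim H^n_{dR}(M)=\dim\Hom_\D(M,E)$, which amounts to the case $i=n$ of Theorem \ref{thmC}, by extending van den Essen's methods. Lyubeznik \cite{lyumatlis} shows that Matlis duals of projective $\D$-modules are injective and that $H^i_{dR}(D(M))\simeq\Ext^i_\D(M,E)$, but quotes Theorem \ref{thmC}. His note is the closest antecedent of section \ref{matlis}: it contains the substance of Lemma \ref{free}(b) and of the first step of Proposition \ref{bass}. Switala and Zhang \cite{swizhang} prove a graded analogue of Theorem \ref{thmC} over polynomial rings. For affine varieties, Bridgland \cite{bridgland} proves the analogue of Theorem \ref{thmA}, which is recovered from the Riemann-Hilbert correspondence in \cite{bblsz}.

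Several of our ingredients are old. The duality between power series solutions and delta-function solutions is classical for analytic $\D$-modules (cf.\ \cite{kashiwara}), and a formula like that of Proposition \ref{bass} is known for equivariant regular holonomic modules on $\mathbb C^n$ \cite[Lemma 1.4]{rwz}. At the level of $R$-modules, section \ref{formal} is a form of Ogus's formal duality \cite[Prop.~2.2]{ogus}, treated by derived completion in the manner of Greenlees and May \cite{gm}. The use of the Poincar\'e lemma for embedding-independence is Hartshorne's \cite[\S II.1]{derham}. So are the duality between the unfiltered abutments and the idea of deducing it from local duality \cite[pp.~70--71]{derham}.
\end{remark}

Section \ref{sequences} expresses both spectral sequences in terms of \v Cech complexes and proves Theorem \ref{thmB}(a). Section \ref{matlis} proves Theorem \ref{thmC}. Section \ref{formal} shows that the two \v Cech complexes are related by Matlis duality, and section \ref{duality} deduces the remaining statements.

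\section{The Hodge-de Rham spectral sequences of a complete local ring}\label{sequences}

Throughout, $R=k[[x_1,\dots,x_n]]$ has maximal ideal $\fm$, and $\mathbf f=f_1,\dots,f_s$ generates $I$. A hat on an $R$-module denotes $I$-adic completion.

\subsection{Preliminaries on $\D$-modules}

A $\D$-module (a left module, unless we say otherwise) is an $R$-module $M$ with commuting $k$-linear operators $\partial_1,\dots,\partial_n$ satisfying the Leibniz rule. Its de Rham complex $M\otimes\Omega_R^\bullet$ has differential $d(m\,\alpha)=\sum_i\partial_i(m)\,dx_i\wedge\alpha$, for forms $\alpha$ with constant coefficients, and cohomology $H^*_{dR}(M)$.

The monomials $\partial^a$, $a\in\mathbb N^n$, are a basis of $\D$ both as a left and as a right $R$-module. Hence projective $\D$-modules are projective over $R$, and injective $\D$-modules are injective over $R$. Since $\partial_i(I^{t+1})\subset I^t$, the $I$-power torsion submodule $\Gamma_I(M)$ and the completion $\widehat M$ of a $\D$-module are $\D$-modules, functorially in $M$. So are the localizations of $M$. The \v Cech complex
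\[
\Cech^\bullet(\mathbf f;M)=\Big(M\to\bigoplus_iM_{f_i}\to\cdots\to M_{f_1\cdots f_s}\Big),
\]
with $M$ in degree $0$, is therefore a complex of $\D$-modules. Its cohomology is $H^*_I(M)$.

Put $K^\bullet=\Cech^\bullet(x_1,\dots,x_n;R)$. Its only cohomology is $H^n_\fm(R)$, which we take as our model of $E$. This $\D$-module has as $k$-basis the monomials in $x_1,\dots,x_n$ with all exponents negative. Let $\sigma:E\to k$ be the coefficient of $(x_1\cdots x_n)^{-1}$. From the basis one reads off that
\begin{equation}\label{residue}
\sigma\circ\partial_i=0,\qquad R\xrightarrow{\sim}E^\vee\ \text{ via }\ r\mapsto(e\mapsto\sigma(re)),\qquad \D/\D\fm\xrightarrow{\sim}E\ \text{ via }\ 1\mapsto(x_1\cdots x_n)^{-1}.
\end{equation}

Recall that a $\D$-module is \emph{holonomic} if it is finitely generated and is either zero or of dimension $n$. We quote the following standard results.

\begin{thm}\label{inputs}
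\leavevmode
\begin{enumerate}[(a)]
\item \cite[Ch.~3, \S1]{bjork} The ring $\D$ is left and right Noetherian, of global dimension $n$.
\item \cite[Ch.~2, \S7 and Ch.~3]{bjork} If $M$ is holonomic, then $\Ext^i_\D(M,\D)=0$ for $i\ne n$, and the right $\D$-module $M^*=\Ext^n_\D(M,\D)$ is holonomic.
\item \cite[2.2(d)]{lyubeznik} The $\D$-modules $H^q_I(R)$ are holonomic.
\item \cite[Thm.~2.4]{lyubeznik} If $N$ is holonomic, then the Bass numbers $\dim_k\Ext^i_R(k,N)$ are finite.
\end{enumerate}
\end{thm}

Part (d) applies equally to right modules, by the anti-automorphism of $\D$ that fixes $R$ and sends $\partial_i$ to $-\partial_i$.

\subsection{Preliminaries on spectral sequences}

Our double complexes lie in the first quadrant and have commuting differentials $d_h$ and $d_v$. The total complex has differential $d_h+(-1)^pd_v$ on column $p$, and is filtered by columns. We use freely the comparison theorem: a morphism of the associated spectral sequences that is bijective on one term is bijective on all later terms, and is an isomorphism of filtered abutments.

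\begin{definition}
If $N^\bullet$ is a complex of $\D$-modules in degrees $\ge0$, let $\mathcal S(N^\bullet)$ be the spectral sequence of the double complex with $N^q\otimes\Omega_R^p$ in position $(p,q)$.
\end{definition}

Row $q$ of its $E_1$-term is the de Rham complex of $h^q(N^\bullet)$. Consequently $\mathcal S$ takes $\D$-linear quasi-isomorphisms to isomorphisms.

\begin{lem}\label{cech}
The homology spectral sequence is isomorphic to $\mathcal S(\Cech^\bullet(\mathbf f;R))$, and the cohomology spectral sequence is isomorphic to $\mathcal S(\widehat K^\bullet)$.
\end{lem}

\begin{proof}
This is the usual comparison with \v Cech cohomology. Let $Z$ be a topological space, and let $Z_0$ be a closed subset whose complement is a union of open sets $U_1,\dots,U_l$. For a sheaf $\mathcal F$ of $k$-spaces put
\[
\Cech^\bullet(\mathcal F)=\Big(\mathcal F(Z)\to\bigoplus_i\mathcal F(U_i)\to\cdots\to\mathcal F(U_1\cap\dots\cap U_l)\Big).
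\]
If $\mathcal F$ is flasque, this is a resolution of $\Gamma_{Z_0}(\mathcal F)$, because $\mathcal F(Z)\to\mathcal F(Z\setminus Z_0)$ is surjective and flasque sheaves have no higher \v Cech cohomology.

Now let $\mathcal F^\bullet$ be a complex in degrees $\geq0$ whose terms have no higher cohomology on $Z$ or on any intersection of the $U_i$. Let $\mathcal L^{\bullet,\bullet}$ be a Cartan-Eilenberg resolution. For each $p$, the maps
\[
\Gamma_{Z_0}(\mathcal L^{p,\bullet})\longrightarrow\Tot\Cech^\bullet(\mathcal L^{p,\bullet})\longleftarrow\Cech^\bullet(\mathcal F^p)
\]
are quasi-isomorphisms, the first by flasqueness and the second by the hypothesis on $\mathcal F^p$. As $p$ varies, they form maps of double complexes that are bijective on $E_1$. So the spectral sequence for $\mathbf H^*_{Z_0}(Z,\mathcal F^\bullet)$ is that of the double complex $\Cech^q(\mathcal F^p)$.

For homology, apply this to $\Omega_X^\bullet$, with $Z_0=Y$ and $U_i=\{f_i\ne0\}\subset X$. For cohomology, apply it to $\widehat\Omega_X^\bullet$, with $Z_0=\{P\}$ and $U_i=\{x_i\ne0\}\subset Y$. On the open set $\{g\ne0\}$, $g\in R$, the sections of these complexes are the de Rham complexes of $R_g$ and $\widehat{R_g}$ respectively. The vanishing hypothesis holds because coherent sheaves on Noetherian affine schemes and Noetherian affine formal schemes have no higher cohomology (the second case follows from the first by \cite[$0_{\mathrm{III}}$, 13.3.1]{ega}).
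\end{proof}

We also record how spectral sequences behave under $k$-duality. Let $W$ be a complex of $k$-spaces with a finite decreasing filtration $F$. Define $W^\dagger$ by $(W^\dagger)^m=(W^{2n-m})^\vee$, with the transposed differential, and let $F^pW^\dagger$ be the annihilator of $F^{n-p+1}W$.

\begin{lem}\label{dualss}
The spectral sequence of $W^\dagger$ is the $k$-dual of that of $W$. More precisely, evaluation gives compatible isomorphisms $E_r^{p,q}(W^\dagger)\simeq E_r^{n-p,n-q}(W)^\vee$ for $r\geq1$ and $h^m(W^\dagger)\simeq h^{2n-m}(W)^\vee$, which carry $d_r$ to the transpose of $d_r$ and $F^p$ to the annihilator of $F^{n-p+1}$.
\end{lem}

\begin{proof}
For any finitely filtered complex one has \cite[\S XV.1]{ce}
\[
E_r^{p,q}=\im\big(h^{p+q}(F^p/F^{p+r})\to h^{p+q}(F^{p-r+1}/F^{p+1})\big).
\]
Since $F^aW^\dagger/F^bW^\dagger$ is the dual of $F^{n-b+1}W/F^{n-a+1}W$, this map for $W^\dagger$ at $(p,q)$ is the transpose of the one for $W$ at $(n-p,n-q)$. The exact functor $\vee$ commutes with cohomology and images, which gives the isomorphisms. Likewise $F^ph(W^\dagger)$ is the image of $h(W/F^{n-p+1}W)^\vee$ in $h(W)^\vee$, which is the annihilator of $F^{n-p+1}h(W)$. The compatibilities hold because every pairing is computed on representatives, where $d_r$ is given by the differential of the complex.
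\end{proof}

\subsection{The proof of Theorem \ref{thmB}(a)}

\begin{proof}
Let $\pi:R\to A$ and $\pi':R'=k[[y_1,\dots,y_{n'}]]\to A$ be presentations. They extend to a presentation $R''=R[[y_1,\dots,y_{n'}]]\to A$, and by symmetry it suffices to compare $R$ with $R''$. Choose $g_j\in\fm$ with $\pi(g_j)=\pi'(y_j)$, and put $z_j=y_j-g_j$. Then $R''=R[[z_1,\dots,z_{n'}]]$, and each $z_j$ maps to $0$ in $A$. The continuous de Rham complex does not depend on coordinates. Adjoining the $z_j$ one at a time, we may therefore assume that $R'=R[[z]]$ and that $\pi'$ extends $\pi$ with $\pi'(z)=0$.

Put $X'=\Spec(R')$. Both $\widehat\Omega^\bullet_X$ and $\widehat\Omega^\bullet_{X'}$ are complexes of sheaves on the space $Y$. The ideals $(I^t,z^t)$ are cofinal with the powers of $\ker\pi'=(I,z)$. So on a basic open set $U=\{g\ne0\}\subset Y$, with $g\in R$, we have
\[
\mathcal O_{\widehat{X'}}(U)=\varprojlim_t\,(R_g/I^tR_g)[z]/(z^t)=\widehat{R_g}[[z]].
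\]
A section of $\widehat\Omega^\bullet_{X'}$ over $U$ is thus uniquely a series $\omega=\sum_{j\ge0}z^j(\alpha_j+dz\wedge\beta_j)$ with $\alpha_j,\beta_j\in\widehat\Omega^\bullet_X(U)$, and $d$ acts term by term. Let $\iota:\widehat\Omega^\bullet_X\to\widehat\Omega^\bullet_{X'}$ be the inclusion, and set
\[
\rho(\omega)=\alpha_0,\qquad \eta(\omega)=\sum_{j\ge0}\frac{z^{j+1}}{j+1}\,\beta_j .
\]
These formulas commute with restriction, so they define maps of sheaves of $k$-spaces. Both $\iota$ and $\rho$ are chain maps, $\rho\iota=1$, and
\[
d\eta(\omega)+\eta d(\omega)=\sum_{j\ge0}\Big(z^jdz\wedge\beta_j+\frac{z^{j+1}}{j+1}d\beta_j\Big)+\sum_{j\ge1}z^j\alpha_j-\sum_{j\ge0}\frac{z^{j+1}}{j+1}d\beta_j=\omega-\iota\rho(\omega).
\]
Hence $\iota$ is a homotopy equivalence, and it remains one after the additive functor $H^q_P$ is applied to each term. The morphism of spectral sequences induced by $\iota$ is therefore a homotopy equivalence on each row of $E_1$, and so an isomorphism from $E_2$ on.
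\end{proof}

\section{The de Rham complex of a Matlis dual}\label{matlis}

In this section we prove Theorem \ref{thmC}. For a $\D$-module $M$, we give $D(M)=\Hom_R(M,E)$ the usual $\D$-module structure on a module of homomorphisms \cite[Prop.~1.2.9]{hotta}:
\[
(\partial_i\phi)(m)=\partial_i(\phi(m))-\phi(\partial_im).
\]
Then $D$ is an exact contravariant functor on $\D$-modules, $D(R)\simeq E$ via $\phi\mapsto\phi(1)$, and $H^0_{dR}(D(M))=\Hom_\D(M,E)$. Since $\sigma\circ\partial_i=0$, we have the rule of integration by parts
\begin{equation}\label{parts}
\sigma((\partial_i\phi)(m))=-\sigma(\phi(\partial_im)).
\end{equation}
In \cite{switala} the left action is defined by this formula for $\sigma\circ(\partial_i\phi)$, so the two structures agree.

Let $T^\bullet(M)$ be the complex with $T^p(M)=(D(M)\otimes\Omega_R^{n-p})^\vee$ and the transposed de Rham differential. It is an exact covariant functor of $M$, and $h^p(T^\bullet(M))=H^{n-p}_{dR}(D(M))^\vee$. Define a natural map
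\[
\theta_M:M\otimes\Omega_R^\bullet\to T^\bullet(M),\qquad
\theta_M(m\,\alpha)(\phi\,\beta)=(-1)^{p(p+1)/2}\,\sigma(\phi(m))\,\frac{\alpha\wedge\beta}{dx_1\wedge\dots\wedge dx_n},
\]
where $\alpha$ and $\beta$ are forms with constant coefficients, of degrees $p$ and $n-p$. This is a chain map. Indeed, \eqref{parts} and $dx_i\wedge\alpha=(-1)^p\alpha\wedge dx_i$ together produce the sign $(-1)^{p+1}$, which is the ratio of the signs in $\theta_M$ in degrees $p+1$ and $p$.

\begin{lem}\label{free}
\leavevmode
\begin{enumerate}[(a)]
\item $H^p_{dR}(\D)=0$ for $p\ne n$, and $r\mapsto r\,dx_1\wedge\dots\wedge dx_n$ induces $R\simeq H^n_{dR}(\D)$.
\item $H^p_{dR}(D(\D))=0$ for $p\ne0$, and $\phi\mapsto\phi(1)$ induces $H^0_{dR}(D(\D))\simeq E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta=k[\partial_1,\dots,\partial_n]$. The de Rham complex of a $\D$-module $N$ is its cohomological Koszul complex on $\partial_1,\dots,\partial_n$, so $H^p_{dR}(N)=\Ext^p_\Delta(k,N)$. Part (a) follows because $\D=\Delta\otimes_kR$ is free over $\Delta$.

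For (b), consider the $\Delta$-linear map $D(\D)\to\Hom_k(\Delta,E)$ sending $\phi$ to $\delta\mapsto(\delta\phi)(1)$. An element $\phi\in D(\D)$ amounts to an arbitrary family of values $\phi(\partial^a)\in E$, and
\[
(\partial^a\phi)(1)=\sum_{b\le a}(-1)^{|b|}\binom ab\,\partial^{a-b}\big(\phi(\partial^b)\big).
\]
This system is triangular with $\pm1$ on the diagonal, so the map is bijective. The $\Delta$-module $\Hom_k(\Delta,E)$ is injective, which gives the vanishing. Finally, $H^0_{dR}(D(\D))=\Hom_\D(\D,E)=E$.
\end{proof}

\begin{thm}\label{key}
If $M$ is a finitely generated $\D$-module, then $\theta_M$ is a quasi-isomorphism. Thus
\[
H^i_{dR}(M)\simeq H^{n-i}_{dR}(D(M))^\vee\quad\text{for all }i.
\]
\end{thm}

\begin{proof}
For $M=\D$, Lemma \ref{free} shows that both complexes have cohomology only in degree $n$. There $\theta_\D$ induces, up to sign, the isomorphism $R\to E^\vee$ of \eqref{residue}. By additivity, the theorem holds for finitely generated projective modules. The source and target of $\theta$ are exact functors, so the general case follows from the five lemma by induction on projective dimension, using Theorem \ref{inputs}(a).
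\end{proof}

To move the dual to the other side we need finite-dimensionality. A reader willing to quote van den Essen's theorem may skip the next proposition, which is the only place where parts (b) and (d) of Theorem \ref{inputs} are used.

\begin{prop}\label{bass}
If $M$ is holonomic, then $H^i_{dR}(D(M))\simeq\Ext^i_R(k,M^*)$ for all $i$. In particular, these spaces are finite-dimensional.
\end{prop}

\begin{proof}
Choose a resolution $0\to Q_n\to\dots\to Q_0\to M\to0$ by finitely generated projective $\D$-modules. By Lemma \ref{free}(b), $D(Q_\bullet)$ is a resolution of $D(M)$ by modules with de Rham cohomology only in degree $0$. Hence
\[
H^i_{dR}(D(M))\simeq h^i(\Hom_\D(Q_\bullet,E))\simeq h^i(\Hom_\D(Q_\bullet,\D)\otimes_Rk),
\]
the second isomorphism because $E\simeq\D/\D\fm=\D\otimes_Rk$. By Theorem \ref{inputs}(b), $\Hom_\D(Q_\bullet,\D)$ is a resolution of $M^*$ ending in degree $n$, and its terms are projective over $R$. So the last space is $\Tor^R_{n-i}(M^*,k)$, which is $\Ext^i_R(k,M^*)$ by self-duality of the Koszul complex on $x_1,\dots,x_n$. It is finite-dimensional by Theorem \ref{inputs}(d), since $M^*$ is holonomic.
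\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Dualize the isomorphism of Theorem \ref{key}. By Proposition \ref{bass}, the space $H^{n-i}_{dR}(D(M))$ is its own double dual.
\end{proof}

\begin{remark}
The position of the dual in Theorem \ref{key} matters. For $M=\D$ and $n\ge1$, the formula of Theorem \ref{thmC} would read $R^\vee\simeq E$. This is false, since $E$ has countable dimension and $R^\vee$ does not.
\end{remark}

\section{Local cohomology of formal schemes}\label{formal}

We now compare the two complexes of Lemma \ref{cech}. We begin with two familiar properties of completion.

\begin{lem}\label{torsion}
Let $N$ be a $\D$-module. There is a natural isomorphism of $\D$-modules $\widehat{D(N)}\simeq D(\Gamma_I(N))$. If $N$ is injective over $R$, then $D(N)$ is flat over $R$.
\end{lem}

\begin{proof}
For a finitely generated $R$-module $L$, the natural map $L\otimes_RD(N)\to D(\Hom_R(L,N))$ is bijective, because both sides are right exact in $L$ and they agree for $L=R$. If $N$ is injective, the right side is exact in $L$, so $D(N)$ is flat.

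For any $N$, taking $L=R/I^t$ shows that restriction induces $D(N)/I^tD(N)\simeq D(0:_NI^t)$. In the limit we get an $R$-linear isomorphism $u:\widehat{D(N)}\to D(\Gamma_I(N))$. Its composite with the $\D$-linear map $c:D(N)\to\widehat{D(N)}$ is the restriction $D(N)\to D(\Gamma_I(N))$, which is surjective and $\D$-linear. Hence $c$ is surjective, and it follows that $u$ is $\D$-linear.
\end{proof}

\begin{lem}\label{flat}
A quasi-isomorphism between bounded complexes of flat $R$-modules remains one after $I$-adic completion.
\end{lem}

\begin{proof}
Its cone $C$ is a bounded exact complex of flat modules, so every $C/I^tC$ is exact. The transition maps $\tau$ of this inverse system are surjective, so there is a short exact sequence of complexes
\[
0\to\widehat C\to\prod_tC/I^tC\xrightarrow{1-\tau}\prod_tC/I^tC\to0.
\]
The products are exact complexes, and therefore so is $\widehat C$.
\end{proof}

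If $N^\bullet$ is a complex in degrees $0,\dots,n$, we index $D(N^\bullet)$ so that its term of degree $q$ is $D(N^{n-q})$. By Theorem \ref{inputs}(a), the $\D$-module $R$ has an injective resolution $J^\bullet$ in degrees $0,\dots,n$. Put $G^\bullet=\Gamma_I(J^\bullet)$.

\begin{prop}\label{models}
We have $h^q(G^\bullet)\simeq H^q_I(R)$ as $\D$-modules. The homology spectral sequence is isomorphic to $\mathcal S(G^\bullet)$, and the cohomology spectral sequence is isomorphic to $\mathcal S(D(G^\bullet))$.
\end{prop}

\begin{proof}
The $\D$-linear maps
\[
G^\bullet\longrightarrow\Tot\Cech^\bullet(\mathbf f;J^\bullet)\longleftarrow\Cech^\bullet(\mathbf f;R)
\]
are quasi-isomorphisms, the first because each $J^q$ is injective over $R$ and the second because localization is exact. With Lemma \ref{cech}, this proves the first two assertions.

Both $K^\bullet$ and $D(J^\bullet)$ are complexes of $\D$-modules in degrees $0,\dots,n$ whose only cohomology is the $\D$-module $E\simeq D(R)$, in degree $n$. In other words, both are left resolutions of $E$. Let $Q^\bullet$ be a projective resolution of $E$ over $\D$, placed in the same degrees. The identity of $E$ lifts to $\D$-linear quasi-isomorphisms $K^\bullet\leftarrow Q^\bullet\to D(J^\bullet)$. All three complexes have $R$-flat terms, the last by Lemma \ref{torsion}. Completing, we obtain from Lemmas \ref{flat} and \ref{torsion} the $\D$-linear quasi-isomorphisms
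\[
\widehat K^\bullet\longleftarrow\widehat Q^\bullet\longrightarrow\widehat{D(J^\bullet)}\simeq D(G^\bullet).
\]
The last assertion now follows from Lemma \ref{cech}.
\end{proof}

\section{The duality between de Rham homology and cohomology}\label{duality}

It remains to apply section \ref{matlis} to the complex $G^\bullet$.

\begin{proof}[Proof of Theorems \ref{thmA}(b) and \ref{thmB}(b)]
By Proposition \ref{models} and the exactness of $D$,
\[
E_2^{p,q}\simeq H^p_{dR}(H^q_I(R)),\qquad\tilde E_2^{n-p,n-q}\simeq H^{n-p}_{dR}(D(H^q_I(R))).
\]
The module $H^q_I(R)$ is holonomic by Theorem \ref{inputs}(c). So the second space is finite-dimensional by Proposition \ref{bass}, and the first is its dual by Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $V$ and $W$ be the filtered total complexes of $G^\bullet\otimes\Omega_R^\bullet$ and $D(G^\bullet)\otimes\Omega_R^\bullet$. By Proposition \ref{models}, they give the homology and cohomology spectral sequences respectively. Unwinding the definitions, we find
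\[
(W^\dagger)^m=\bigoplus_{p+q=m}T^p(G^q),
\]
filtered by the index $p$. Its differential is $d_h+(-1)^{n-p}d_v$, where $d_h$ is the differential of $T^\bullet(G^q)$ and $d_v$ is induced by that of $G^\bullet$. Since $\theta$ is natural, the maps
\[
(-1)^{nq}\,\theta_{G^q}:G^q\otimes\Omega_R^p\to T^p(G^q)
\]
form a map of filtered complexes $V\to W^\dagger$.

The functors $T^p$ are exact, so on row $q$ of $E_1$ this map is $\pm\theta_M$ with $M=h^q(G^\bullet)\simeq H^q_I(R)$. As $M$ is finitely generated over $\D$, Theorem \ref{key} shows that the map is bijective on $E_2$. It is therefore an isomorphism on all later terms and on the filtered abutments. By Lemma \ref{dualss}, the spectral sequence of $W^\dagger$ is the dual of that of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
Put $c=n'-n$, and indicate the presentation by a subscript. For $r\ge2$, Theorems \ref{thmD} and \ref{thmB}(a) give isomorphisms
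\[
E_{r,R}^{p,q}\simeq(\tilde E_{r,R}^{n-p,n-q})^\vee\simeq(\tilde E_{r,R'}^{n-p,n-q})^\vee\simeq E_{r,R'}^{p+c,q+c},
\]
which commute with the differentials and with the passage from $r$ to $r+1$. The same theorems give a compatible isomorphism $\mathbf H^m_Y(X,\Omega_X^\bullet)\simeq\mathbf H_Y^{m+2c}(X',\Omega_{X'}^\bullet)$, where $X'=\Spec(R')$. It carries $F^p$ onto $F^{p+c}$, since both correspond to the annihilator of $F^{n-p+1}H^{2n-m}_{P,dR}(Y)$. This is an isomorphism of spectral sequences of bidegree $(c,c)$.
\end{proof}

\begin{remark}
The isomorphisms of Theorems \ref{thmA}(a) and \ref{thmB}(a) extend to morphisms defined from $E_1$ on. Indeed, the rows of $E_1$ are complexes of vector spaces, so any linear map between their cohomology spaces lifts to a chain map.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bblsz} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K. Singh, and W.~Zhang, \emph{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.

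\bibitem{bjork} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{bridgland} N.~Bridgland, \emph{On the de Rham homology of affine varieties in characteristic 0}, arXiv:2006.01334.

\bibitem{ce} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{essen} A.~van den Essen, \emph{The cokernel of the operator $\partial/\partial x_n$ acting on a $\D_n$-module, II}, Compositio Math. \textbf{56} (1985), 259--269.

\bibitem{gm} J.~P.~C. Greenlees and J.~P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

\bibitem{ega} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{derham} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

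\bibitem{hartpol} R.~Hartshorne and C.~Polini, \emph{Simple $\D$-module components of local cohomology modules}, arXiv:1606.01278.

\bibitem{hotta} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{kashiwara} M.~Kashiwara, \emph{On the maximally overdetermined system of linear differential equations, I}, Publ. Res. Inst. Math. Sci. \textbf{10} (1975), 563--579.

\bibitem{lyubeznik} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem{lyumatlis} G.~Lyubeznik, \emph{On Switala's Matlis duality for $\D$-modules}, arXiv:1705.00021.

\bibitem{ogus} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. (2) \textbf{98} (1973), 327--365.

\bibitem{rwz} T.~Reichelt, U.~Walther, and W.~Zhang, \emph{On Lyubeznik type invariants}, arXiv:2106.04457.

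\bibitem{switala} N.~Switala, \emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compos. Math. \textbf{153} (2017), 2075--2146; arXiv:1603.09743.

\bibitem{swizhang} N.~Switala and W.~Zhang, \emph{Duality and de Rham cohomology for graded $\D$-modules}, arXiv:1705.00788.

\end{thebibliography}

\end{document}
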